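# Robust minimum-distance estimation by clipping: a short proof of the Zhu–Jiao–Steinhardt bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu, Jiao and Steinhardt proved finite-sample guarantees for minimum-distance estimators of means, covariances and regression coefficients under total variation and Wasserstein corruption. Their proofs go through a theory of generalized resilience. We give short direct proofs for the same estimators under the same hypotheses. Each error bound comes from comparing the expectations of a clipped function of one real variable under two laws. Two of the bounds improve, and we correct two statements.

## 1. The theorem

The main result of [ZJS] is the family of finite-sample guarantees announced in its abstract. We collect them in one theorem.

**Data.** Let $P_n$ be the empirical law of $n$ independent draws from $p^*$, and let $\hat p$ be the observed empirical law.

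- Under *TV corruption*, $n\,\mathrm{TV}(P_n,\hat p)$ is stochastically dominated by $\mathrm{Bin}(n,\epsilon)$.
- Under *$W_1$ corruption*, $\mathbb E\,W_1(P_n,\hat p)\le\epsilon$.

These are the properties that [ZJS] use of their adaptive adversary. By optimal coupling, they also hold for samples from any law within distance $\epsilon$ of $p^*$.

**Distances.** For a family $\mathcal H$ of functions, put
$$D_{\mathcal H}(p,q)=\sup_{f\in\mathcal H,\,t\in\mathbb R}|p(f\ge t)-q(f\ge t)|\le \mathrm{TV}(p,q).$$
The distance $D_{\rm lin}$ uses the functions $v\cdot x$. The distance $D_{\rm reg}$ uses the functions $(y-x\cdot\theta_1)^2-(y-x\cdot\theta_2)^2$.

Let $D_W(p,q)$ be the supremum of $|\mathbb E_pf-\mathbb E_qf|$ over the functions $v\cdot x$ and $(v\cdot x-t)_+$, where $|v|\le1$ and $t\in\mathbb R$. Then $D_W\le W_1$. In regression, $D_W$ is applied to the pair $(x,y)$.

**Notation.** Fix $\delta\in(0,1)$ and put $L=\log(1/\delta)$. The letter $C$ denotes sufficiently large absolute constants. The mean and covariance of $p$ are $\mu_p$ and $\Sigma_p$. In regression, $\theta_p$ is the least-squares coefficient and $Z_p=Y-X\cdot\theta_p$. For $X\in\mathbb R^d$, put
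$$m_k(X)=\sup_{|v|=1}(\mathbb E|v\cdot X|^k)^{1/k}.$$

An Orlicz function is a convex, nondecreasing, unbounded $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$. Its norm is $\|V\|_\psi=\inf\{s>0:\mathbb E\psi(|V|/s)\le1\}$.

**Estimator.** Given a class $\mathcal G$, a distance $D$ and a level $\eta$, call $q$ *admissible* if $q\in\mathcal G$ and $D(q,\hat p)\le\eta/2$. If an admissible law exists, every minimizer of $D(\cdot,\hat p)$ over $\mathcal G$ is admissible.

**Theorem.** *In each case below, with probability at least $1-\delta$ (at least $1-4\delta$ in (d)), an admissible law exists and every admissible $q$ satisfies the stated bound.*

In (a)–(c), assume TV corruption and $p^*\in\mathcal G$, and put
$$\eta=2\epsilon+C\sqrt{(d+L)/n}<1,\qquad a=\eta\,\psi^{-1}(1/\eta).$$

**(a) Mean.** Fix any norm $\|\cdot\|$ on $\mathbb R^d$. Let $D=D_{\rm lin}$, and let $\mathcal G$ consist of the laws with $\|v\cdot(X-\mu_p)\|_\psi\le\sigma\|v\|_*$ for all $v$. Then
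$$\|\mu_q-\mu_{p^*}\|\le \frac{2\sigma a}{1-\eta}.$$

**(b) Regression.** Let $D=D_{\rm reg}$. Let $\mathcal G$ consist of the laws with $\|Z_p^2\|_\psi\le\sigma_2^2$ and $\|(v\cdot X)^2\|_\psi\le\sigma_1^2\,\mathbb E(v\cdot X)^2<\infty$ for all $v$. If $\sigma_1^2a<1$, then
$$\mathbb E_{p^*}[Z_q^2-Z_{p^*}^2]\le\Big(\frac{2\sigma_1\sigma_2a}{1-\sigma_1^2a}\Big)^2 .$$

**(c) Mean and covariance.** Let $D=D_{\rm lin}$. Let $\mathcal G$ consist of the laws with $\|(v\cdot(X-\mu_p))^2\|_\psi\le\kappa^2v^\top\Sigma_pv$ for all $v$. If $\eta\le1/4$ and $\kappa^2a\le1/12$, then
$$|\Sigma_{p^*}^{-1/2}(\mu_q-\mu_{p^*})|\le4\kappa\sqrt{\eta a},\qquad \|I-\Sigma_{p^*}^{-1/2}\Sigma_q\Sigma_{p^*}^{-1/2}\|_{\rm op}\le12\kappa^2a .$$

**(d) Projection onto bounded covariance.** Assume TV corruption, $\Sigma_{p^*}=I$, and $m_k(X-\mu_{p^*})\le\sigma$ under $p^*$, where $k\ge2$. Let $D$ be $\mathrm{TV}$ or $D_{\rm lin}$, and let
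$$\eta=4\big(\sqrt{\epsilon+L/n}+\sqrt{L/(2n)}\big)^2<1/2 .$$
Take $\mathcal G=\{q:\|\Sigma_q\|_{\rm op}\le1+f\}$, with $f$ given in (3) below. Then
$$|\mu_q-\mu_{p^*}|\le C\big(\sigma\epsilon^{1-1/k}+\sqrt{(d+L)/n}\big).$$

In (e) and (f), assume $W_1$ corruption, $p^*\in\mathcal G$ and $k>2$. Let $D=D_W$, and put
$$\eta=\frac C\delta\Big(\epsilon+S\sqrt{d/n}+Sn^{-(1-1/k)/2}\Big),\qquad \omega(\sigma,\eta)=\sigma^{\frac k{k-1}}\eta^{\frac{k-2}{k-1}} .$$

**(e) Second moment.** Let $\mathcal G=\{p:m_k(X)\le\sigma\}$ and $S=\sigma$. Then
$$\|\mathbb E_qXX^\top-\mathbb E_{p^*}XX^\top\|_{\rm op}\le\min\{\sigma^2,\,5\omega(\sigma,\eta)\}.$$

**(f) Regression.** Let $\mathcal G=\{p:m_k((X,Z_p))\le\sigma_1,\ \mathbb EZ_p^2\le\sigma_2^2,\ |\theta_p|\le R\}$. Put $\bar R=\max(R,1)$ and $S=\sigma_1\bar R$. Then
$$\mathbb E_{p^*}Z_q^2\le\sigma_2^2+25\bar R^2\,\omega(\sigma_1,\eta).$$

### Relation to the original statements

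Parts (a)–(f) correspond to Theorems 3.2, 3.3, 3.4, 3.5, 4.3 and 4.4 of [ZJS]. Theorems 1.1–1.4 of that paper are special cases. The accompanying lower bounds are proved in Section 7.

- In (b), [ZJS] assume $\sigma_1^2a<1/2$ and print the denominator $1-\eta$. That constant is false (Section 8). Under their assumption our bound is at most $16(\sigma_1\sigma_2a)^2$, which is smaller than the bound in their Lemma F.3.
- In (c), we make their condition "$\eta$ sufficiently small" explicit. Their proof also requires $\kappa^2a\le1/12$.
- In (d), their bound is $O\big(k\sigma(\delta^{-1/k}\epsilon^{1-1/k}+\delta^{-1}\sqrt{d\log d/n})\big)$, which is weaker.
- In (f), their bound has an extra factor $\bar R^{(k-2)/(k-1)}$ on $\omega$ and an extra term $\bar R^4\eta^2$.

Their Theorem 4.5 (Theorem 1.5) is a computational variant of (e). We omit it because it is false as stated (Section 8).

## 2. Previous proofs and what is new

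Donoho and Liu [DL] reduced the analysis of minimum-distance estimators to comparing two nearby laws in the class. We use that reduction too.

[ZJS] make the comparison through generalized resilience. Their abstract modulus bounds (Theorems 3.1 and 4.2) follow quickly from the definitions and a midpoint construction, and we neither use nor claim to shorten them. The work lies in verifying resilience and transferring it to the weak distances.

Steinhardt's lecture notes [S] also proceed through resilience. Zhu, Jiao and Jordan [ZJJ] treat smoothed distances, reusing the mean-crossing argument and quoting the regression lemma of [ZJS]. Liu and Loh [LL] give a different $W_1$ analysis for Gaussian and elliptical models.

In the setting of (d), Diakonikolas, Kane and Pensia [DKP] obtained sub-Gaussian dependence on $\delta$ for $k\ge4$, keeping the $\log d$. Oliveira, Rico and Thompson [ORT] obtained the optimal rate for all $k\ge2$, with general covariance and efficient algorithms. The rate in (d) is therefore known. Both papers prove stability of the first and second moments of a trimmed sample. [DKP] use minimax duality and matrix concentration, and [ORT] use counting and truncation processes.

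**What is new is a proof that needs neither resilience nor stability.**

| Part | Steps in [ZJS] | Steps here |
|---|---|---|
| (a)–(c) | Resilience from Orlicz bounds, matrix estimates for deleted laws, and transfer by mean-crossing or truncation (Appendices E, F) | One scalar inequality, applied to a linear function, a normal equation and a square |
| (d) | Linearized moments, empirical resilience of two moments, matrix concentration, and two modulus lemmas, one using minimax (Appendix G) | One pass through the sample and one clipped parabola |
| (e), (f) | Friendly perturbations, a convex-order crossing lemma and coupling estimates (Appendices H, I) | One integral, cut at a threshold |

Several ingredients have known sources. Lemma 1 is a quantitative relative of the mean-crossing lemma of [ZJS]. Its norm $N$ is the classical $L^1+L^\infty$ norm, a multiple of conditional value at risk [RU]. The representation of convex functions by ramps appears in [ZJS], and our sampling bound for $D_W$ condenses theirs. Concentration of clipped projections is used as in [LM]. The potential in Section 6 comes from the barrier method of [BSS], randomized in [SV] and put in variational form in [ALO].

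## 3. Standard tools

Besides the Hoeffding and Bernstein bounds for a binomial variable, we use the following facts. We write $Pg$ for $\mathbb E_{p^*}g$.

**(T1) VC inequality.** For $D=D_{\rm lin}$ or $D_{\rm reg}$, with probability at least $1-\delta$,
$$D(p^*,P_n)\le C\sqrt{(d+L)/n}$$
[BLM, Ch. 13]. The relevant sets have VC dimension $O(d)$, since each is defined by one inequality of degree at most two in $O(d)$ parameters [AB, Thm. 8.3].

**(T2) Symmetrization and contraction** [BLM, Ch. 11]. If $\phi$ is $\lambda$-Lipschitz, then
$$\mathbb E\sup_{|v|\le1}(P-P_n)\phi(v\cdot X)\le2\lambda\sqrt{\mathbb E|X|^2/n}.$$
Applying this to $\pm\phi$ bounds the absolute deviation, with $4$ in place of $2$.

**(T3) Chernoff bound.** Let $Y_i\in[0,1]$ have conditional mean at most $m$ given the past, and let $0<\tau\le1$. With probability at least $1-\delta$,
$$\sum_{i\le n}Y_i\le(1+\tau)nm+L/\tau .$$
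This follows from $\mathbb E[e^{\tau Y_i}\mid\text{past}]\le e^{(\tau+\tau^2)m}$ and Markov's inequality.

**(T4) Bousquet's inequality** [BLM, Thm. 12.5]. Let $\Delta=\sup_g(P-P_n)g$, over a separable family with $0\le g\le b$ and $\operatorname{Var}g\le s^2$. With probability at least $1-\delta$,
$$\Delta\le2\mathbb E\Delta+s\sqrt{2L/n}+4bL/(3n).$$
We need (T4) only to improve the dependence on $\delta$ in (d). The original statement follows without it.

## 4. Proof of (a), (b) and (c)

Call real variables $V,V'$ *$\eta$-close* if $|\mathbb P(V\ge x)-\mathbb P(V'\ge x)|\le\eta$ for all $x$. If $h$ is monotone and Lipschitz with range of length $b$, then for such variables
$$|\mathbb Eh(V)-\mathbb Eh(V')|=\Big|\int h'(x)\big[\mathbb P(V\ge x)-\mathbb P(V'\ge x)\big]dx\Big|\le b\eta. \tag{1}$$

Define
$$N(V)=\inf_{t\ge0}\big\{\eta t+\mathbb E(|V|-t)_+\big\}.$$
Directly from the definition, $N$ is homogeneous, subadditive and monotone in $|V|$, and $N(1)\le\eta$. Doubling $\eta$ at most doubles $N$.

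**Lemma 1.** *If $V,V'$ are integrable and $\eta$-close, then*
$$|\mathbb EV-\mathbb EV'|\le N(V)+N(V').$$
*Moreover, $N(V)\le a\|V\|_\psi$.*

*Proof.* Let $h$ clip to $[-s,t]$, where $s,t\ge0$. Then $x-(x-t)_+\le h(x)\le x+(-x-s)_+$. By (1),
$$\mathbb EV-\mathbb EV'\le\eta(s+t)+\mathbb E(|V|-t)_++\mathbb E(|V'|-s)_+ .$$
Minimize over $s,t$, then exchange $V$ and $V'$.

For the second claim, take a supporting line $\lambda(x-t)$ of $\psi$ at $T=\psi^{-1}(1/\eta)$. Then $\lambda>0$, $t\ge0$, $\lambda(T-t)=1/\eta$, and $\psi(x)\ge\lambda(x-t)_+$. So $\mathbb E\psi(|V|)\le1$ implies $N(V)\le\eta t+1/\lambda=\eta T=a$. ∎

By (T1) and Hoeffding's inequality, $D(p^*,\hat p)\le\eta/2$ with probability at least $1-\delta$. On this event $p=p^*$ is admissible, and every admissible $q$ has $D(p,q)\le\eta$. The rest is deterministic, and its hypotheses are symmetric in $p$ and $q$.

**Proof of (a).** Take $\|v\|_*=1$ and put $g=|v\cdot(\mu_q-\mu_p)|$. Apply Lemma 1 to $v\cdot(X-\mu_p)$. Its $N$-norm is at most $\sigma a$ under $p$, and at most $\sigma a+\eta g$ under $q$. Hence $g\le2\sigma a+\eta g$. ∎

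**Proof of (b).** Put $w=\theta_p-\theta_q$ and $U=X\cdot w$. The two excess risks are $s_p^2=\mathbb E_pU^2$ and $s_q^2=\mathbb E_qU^2$. We bound the larger, so by symmetry assume $s_p\ge s_q$. Use the test function
$$F=UZ_q=U^2+UZ_p .$$
It belongs to the family defining $D_{\rm reg}$: take $\theta_1=\theta_q-w/4$ and $\theta_2=\theta_q+w/4$. The normal equations give $\mathbb E_qF=0$ and $\mathbb E_pF=s_p^2$.

Optimizing $2|UZ|\le cU^2+Z^2/c$ over $c>0$ gives $\|UZ\|_\psi^2\le\|U^2\|_\psi\|Z^2\|_\psi$. Lemma 1 therefore yields
$$s_p^2\le a\big(\sigma_1^2s_p^2+\sigma_1\sigma_2s_p\big)+a\sigma_1\sigma_2s_q .$$
Thus $(1-\sigma_1^2a)s_p\le2\sigma_1\sigma_2a$. ∎

**Proof of (c).** Fix $v$. Let $V,V'$ be $v\cdot X$ under the two laws, with means $m,m'$ and standard deviations $s\ge s'$. Put $g=|m-m'|$. The proof of (a), with the Orlicz function $\psi(x^2)$, gives
$$g\le2\kappa s\sqrt{\eta a}/(1-\eta).$$

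The variables $(V-m')^2$ and $(V'-m')^2$ are $2\eta$-close, because a superlevel set of the square is a union of two half-lines. Also $(V-m')^2\le2(V-m)^2+2g^2$. Lemma 1 at level $2\eta$ gives
$$s^2+g^2-s'^2\le4\kappa^2as^2+4\eta g^2+2\kappa^2as'^2 .$$
Since $4\eta\le1$, we get $s^2-s'^2\le6\kappa^2as^2\le s^2/2$. So $s^2\le2s'^2$, and
$$s^2-s'^2\le12\kappa^2a\,s'^2,\qquad g\le4\kappa\sqrt{\eta a}\,s' .$$
Finally $s'^2\le v^\top\Sigma_{p^*}v$, and $v$ was arbitrary. ∎

## 5. Proof of (e) and (f)

**Lemma 2.** *Suppose that the laws of the real variables $V,V'$ are within $D_W$-distance $\eta$, and that $\mathbb E|V|^k\le\sigma^k$. Then $\mathbb EV^2\le\mathbb EV'^2+5\omega(\sigma,\eta)$.*

*Proof.* For every $T>0$,
$$x^2=2\int_0^T\big[(x-t)_++(-x-t)_+\big]\,dt+(|x|-T)_+^2 .$$
The expectations of the integral term differ by at most $4\eta T$. The last term lies between $0$ and $|x|^kT^{2-k}$. Hence
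$$\mathbb EV^2-\mathbb EV'^2\le4\eta T+\sigma^kT^{2-k}.$$
Take $T=(\sigma^k/\eta)^{1/(k-1)}$. ∎

**Sampling error.** If $m_k(X)\le\sigma$ under $p^*$, then
$$\mathbb E\,D_W(p^*,P_n)\le C\sigma\big(\sqrt{d/n}+n^{-(1-1/k)/2}\big). \tag{2}$$
Indeed, $x=x_+-(-x)_+$ and $(x+t)_+=x+t+(-x-t)_+$. So, at the cost of a factor $3$, it suffices to treat the ramps $(v\cdot x-t)_+$ with $t\ge0$.

Let $\Delta$ be their largest absolute deviation over $0\le t\le T$. Applying (T2) to the vector $(X,-T)$ gives $\mathbb E\Delta\le C\sqrt{(d\sigma^2+T^2)/n}$. A ramp with $t>T$ lies between $0$ and the ramp at $T$, so its deviation is at most $\Delta+\sigma^kT^{1-k}$. Taking $T=\sigma n^{1/(2k)}$ proves (2).

In (f), we have $m_k((X,Y))\le2\bar R\sigma_1$. So in both cases, (2) and Markov's inequality give $D_W(p^*,\hat p)\le\eta/2$ with probability at least $1-\delta$. Then $p^*$ is admissible, and every admissible $q$ has $D_W(p^*,q)\le\eta$.

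**Proof of (e).** For each unit $v$, apply Lemma 2 to $v\cdot X$, with the two laws in both orders. Both second moments also lie in $[0,\sigma^2]$. ∎

**Proof of (f).** Put $\lambda=\sqrt5\,\bar R$. The function $Z_q=Z_{p^*}+X\cdot(\theta_{p^*}-\theta_q)$ has $L^k(p^*)$-norm at most $\lambda\sigma_1$. It is linear and $\lambda$-Lipschitz in $(X,Y)$, so its two laws are within $D_W$-distance $\lambda\eta$. By Lemma 2,
$$\mathbb E_{p^*}Z_q^2\le\mathbb E_qZ_q^2+5\omega(\lambda\sigma_1,\lambda\eta)\le\sigma_2^2+25\bar R^2\omega(\sigma_1,\eta).\qquad∎$$

## 6. Proof of (d)

Translate so that $\mu_{p^*}=0$. Set
$$\alpha=\frac\eta{32},\quad r=\min\{\sigma\alpha^{-1/k},\alpha^{-1/2}\},\quad u=\sqrt{\frac{d+L}n},\quad \rho=r+\frac u\eta,\quad f=150\rho^2\eta. \tag{3}$$
Since $\sigma\ge1$, we have $\rho\ge r\ge1$. The definition of $\eta$ gives $11L/n\le\eta\le24\max(\epsilon,L/n)$. Considering the two cases of this maximum shows that $\rho\eta\le C(\sigma\epsilon^{1-1/k}+u)$. Our goal is therefore $|\mu_q|\le C\rho\eta$.

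By the choice of $r$, for one of the exponents $j\in\{2,k\}$,
$$\mathbb E|v\cdot X|^j\le\alpha r^j\quad\text{for all unit }v. \tag{4}$$
For a positive semidefinite matrix $M$, diagonalize $M$ and apply Minkowski's inequality in $L^{j/2}$, followed by Markov's inequality. This gives
$$\mathbb P(X^\top MX>r^2\operatorname{tr}M)\le\alpha. \tag{5}$$
Finally, by Bernstein's inequality, with probability at least $1-\delta$,
$$\mathrm{TV}(P_n,\hat p)\le\epsilon+\sqrt{2\epsilon L/n}+L/n\le\eta/4. \tag{6}$$

### Step 1. An admissible law exists

We scan the clean sample once and discard a few points. Put $\tau=\alpha r^2/2\le1/2$ and $\beta=dr^4/\tau^2$. Define
$$\Phi(A)=\min_{z>\lambda_{\max}(A)}\big\{z+\beta\operatorname{tr}(zI-A)^{-1}\big\}.$$
Then $\Phi(A)\ge\lambda_{\max}(A)$ and $\Phi(0)=2dr^2/\tau$.

Let $A$ be the sum of $xx^\top$ over the points kept so far. Let $B=(zI-A)^{-1}$ at the minimizing $z$. Differentiating in $z$ gives $\beta\operatorname{tr}B^2=1$, and hence $\operatorname{tr}B\le\sqrt{d/\beta}=\tau/r^2$. Keep the next point $x$ if
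$$x^\top Bx\le\tau\quad\text{and}\quad\beta\,x^\top B^2x\le r^2 .$$
By (5), it is discarded with conditional probability at most $2\alpha$. If it is kept, then $zI-A-xx^\top$ is positive definite, and the Sherman–Morrison formula gives
$$\Phi(A+xx^\top)-\Phi(A)\le\frac{\beta\,x^\top B^2x}{1-x^\top Bx}\le(1+2\tau)\,\beta\,x^\top B^2x .$$

The variable $r^{-2}\beta\,x^\top B^2x\,\mathbf 1_{\rm kept}$ lies in $[0,1]$. By isotropy, its conditional mean is at most $r^{-2}$. So by (T3), with probability at least $1-\delta$, the final matrix satisfies
$$\begin{aligned}\lambda_{\max}(A)&\le\frac{2dr^2}\tau+(1+2\tau)\Big((1+\tau)n+\frac{r^2L}\tau\Big)\\&\le n\Big(1+4\tau+\frac{2r^2u^2}\tau\Big)\le n(1+128\rho^2\eta).\end{aligned}$$
By (T3) with parameter $1$, with probability at least $1-\delta$, at most $4\alpha n+L\le\eta n/4$ points are discarded.

The uniform law on the kept points thus has covariance of norm at most
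$$\frac{1+128\rho^2\eta}{1-\eta/4}\le1+f .$$
By (6), it is within TV-distance $\eta/2$ of $\hat p$. It is therefore admissible for either choice of $D$.

### Step 2. Every admissible law has a small mean

Fix $T\ge\rho$. Let $c$ clip to $[-T,2T]$, and put
$$h(x)=(2T-c(x))^2,\qquad\Delta=\sup_{|v|\le1}(P-P_n)h(v\cdot X).$$
The function $h$ is monotone and $6T$-Lipschitz, with range $[0,9T^2]$. For every $s\ge2T$,
$$(2T-x)^2-9x^2\mathbf 1_{|x|>T}\ \le\ h(x)\ \le\ (s-x)^2. \tag{7}$$

Suppose that an admissible $q$ has $m:=v\cdot\mu_q>4T\eta$ for some unit $v$. Apply the upper bound in (7) with $s=2T-4T\eta+m$. Since $\eta<1/2$,
$$\mathbb E_qh(v\cdot X)\le(2T-4T\eta)^2+1+f\le4T^2+1+f-8T^2\eta .$$

By (4), $P[(v\cdot X)^2\mathbf 1_{|v\cdot X|>T}]\le\alpha r^2$. So the lower bound in (7) gives $Ph(v\cdot X)\ge4T^2+1-\rho^2\eta$. By (6), $D_{\rm lin}(q,P_n)\le3\eta/4$. Hence (1) gives
$$\mathbb E_qh(v\cdot X)\ge4T^2+1-\rho^2\eta-\Delta-\tfrac{27}4T^2\eta .$$
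Comparing the two bounds,
$$\tfrac54T^2\eta\le151\rho^2\eta+\Delta. \tag{8}$$

By (T2), $\mathbb E\Delta\le12T\sqrt{d/n}$. Also $\operatorname{Var}h(v\cdot X)\le36T^2$. So by (T4), with probability at least $1-\delta$,
$$\Delta\le33Tu+12T^2L/n\le33T\rho\eta+\tfrac{12}{11}T^2\eta .$$
For $T=300\rho$ this contradicts (8). Thus every admissible $q$ has $|\mu_q|\le1200\rho\eta$. We used four events, each failing with probability at most $\delta$. ∎

*Remark.* To avoid (T4), take $T=300\max\{\rho,\sqrt{d/n}/(\delta\eta)\}$. Markov's inequality gives $\Delta\le T^2\eta/25$ with probability at least $1-\delta$, which again contradicts (8). The resulting error $C(\sigma\epsilon^{1-1/k}+\delta^{-1}\sqrt{d/n})$ already implies Theorem 3.5 of [ZJS].

This completes the proof of the theorem.

## 7. Matching lower bounds

With infinite data, the deterministic arguments for (a), (b) and (e) apply with $\eta=2\epsilon$. [ZJS] also state that the resulting rates are optimal. In each case it suffices to give two laws in $\mathcal G$ within distance $\epsilon$ of a common law. We work on a line, which embeds in any dimension.

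**Mean.** Put $t=\sigma\psi^{-1}(1/(2\epsilon))$ and take $(1-\epsilon)\delta_0+\epsilon\delta_{\pm t}$. Both laws lie in $\mathcal G$, since
$$\epsilon\psi(t/\sigma)+\psi(\epsilon t/\sigma)\le2\epsilon\psi(t/\sigma)=1 .$$
Their means differ by $2\sigma\epsilon\psi^{-1}(1/(2\epsilon))$.

**Regression.** Put $t=\psi^{-1}(1/\epsilon)$, and assume $\epsilon\le1/2$ and $\sigma_1^2\epsilon t\le1/2$. Assume also $\psi(2/\sigma_1^2)\le1/2$. Some such slack is necessary, since $\psi(1/\sigma_1^2)>1$ forces $X=0$. The proof in [ZJS] likewise enlarges the Orlicz constants.

Let $p_\pm$ put mass $1-\epsilon$ at $((1-\epsilon)^{-1/2},0)$ and mass $\epsilon$ at $\sqrt{t/2}\,(\sigma_1,\pm\sigma_2)$. Then $m=\mathbb EX^2\in[1,5/4]$ and $\theta_\pm=\pm\sigma_1\sigma_2\epsilon t/(2m)$. The squared residuals at the two atoms are at most $\sigma_2^2\epsilon t/2$ and $\sigma_2^2t/2$, respectively.

By convexity, each atom contributes at most $1/2$ to each Orlicz constraint, so $p_\pm\in\mathcal G$. Every coefficient has excess risk at least $m\theta_+^2\ge(\sigma_1\sigma_2\epsilon t)^2/5$ under one of the two laws.

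**Second moment.** For $\epsilon\le\sigma$, put $T=(\sigma^k/\epsilon)^{1/(k-1)}$. The laws $\delta_0$ and $(1-\epsilon/T)\delta_0+(\epsilon/T)\delta_T$ lie in $\mathcal G$ and are at $W_1$-distance $\epsilon$. Their second moments differ by $\omega(\sigma,\epsilon)$. For $\epsilon>\sigma$, use the pair for $\epsilon=\sigma$.

## 8. Two corrections

**The constant in Theorem 3.3 of [ZJS].** Take $\psi(x)=x^2$. Let $p_\pm$ put mass $1-\epsilon$ at $(1,0)$ and mass $\epsilon$ at $((2\epsilon)^{-1/2},\pm1)$. As $\epsilon\to0$, we have $\mathbb EX^2\to3/2$ and $\theta_\pm^2\sim2\epsilon/9$. The smallest valid parameters satisfy
$$\sigma_1^2\sim\frac1{3\sqrt\epsilon},\qquad\sigma_2^2\sim\frac{4\sqrt\epsilon}9 .$$
So the excess risk of $\theta_-$ under $p_+$ is asymptotic to $4\epsilon/3\sim9\sigma_1^2\sigma_2^2\epsilon$. This matches our deterministic bound in (b) at $\eta=\epsilon$, including its constant.

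Now let $p^*=p_+$, sample from $p_-$, and enlarge $\sigma_1,\sigma_2$ very slightly. For large $n$, the empirical law lies in $\mathcal G$ and is its own projection, and its coefficient tends to $\theta_-$. Here $\eta\to2\epsilon$ and $\sigma_1^2a\approx\sqrt2/3<1/2$. The printed bound is asymptotic to $8\sigma_1^2\sigma_2^2\epsilon$, so it fails.

**Theorem 4.5 of [ZJS].** Take $k=4$, $\sigma=1$ and $\epsilon=0$, and fix $\delta$. Their $W_1$ estimator minimizes $\sum_i|x_i-y_i|$ subject to
$$\sup_{|v|=1}\frac1n\sum_i(v\cdot y_i)^4\le2,$$
and outputs $\frac1n\sum_iy_iy_i^\top$. The theorem asserts error $O(\sqrt{d\log d/n})$ once $n\ge C(d\log d)^2$.

Let $X$ be uniform on the sphere of radius $2n^{1/4}$ with probability $w=d^2/(48n)$, and zero otherwise. Then $m_4(X)\le1$ and $\mathbb E|X|^2=4w\sqrt n$.

The constraint forces $|y_i|^2\le\sqrt{2n}$, and optimality forces $y_i=0$ whenever $x_i=0$. With probability tending to one as $d\to\infty$, at most $2wn$ sample points are nonzero. The output then has trace less than $3w\sqrt n$. Its operator-norm error exceeds
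$$\frac{w\sqrt n}d=\frac d{48\sqrt n},$$
which contradicts the asserted rate.

Their proof assumes that the clean empirical law inherits the $k$th-moment bound up to a factor $2$, and this example shows that it need not. When it does, Lemma 2 gives their corruption term directly.
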